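# Renormalized Effective Hamiltonian for the Dynamic Phase Transition in a Ginzburg-Landau Model in an Oscillating Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ginzburg-Landau model in an oscillating field is studied on two- and three-dimensional lattices, near its dynamic phase transition and at weak noise strength $\Gamma$. We prove that on the Ginzburg scale its magnetization follows, path by path, the equilibrium $\phi^4$ dynamics in a vanishingly small field. The mass in the effective Hamiltonian is the Floquet exponent plus fluctuation corrections that time averaging misses. The first correction is computed in closed form. From any initial state, the driven system approaches the stationary equilibrium process with an error $\Gamma^{1/2-\eta}$, for every $\eta>0$. This holds on both sides of the transition in systems whose size is a fixed multiple of the Ginzburg length. It holds uniformly in the volume throughout the disordered phase of the continuum $\phi^4$ theory.

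## I. INTRODUCTION

A ferromagnet below its Curie temperature can respond to an oscillating field in two ways. A slow, strong field reverses the magnetization every half period and produces a symmetry-restoring oscillation (SRO). A fast or weak field leaves it near one of its ordered values. The dynamic phase transition (DPT) between these regimes was found in mean-field theory [1]. Simulations in two [2,3] and three [4] dimensions give it the exponents of the equilibrium Ising model, as the symmetry argument of Grinstein, Jayaprakash, and He suggests [5].

Fujisaka, Tutu, and Rikvold [6] offered an explanation. They expanded a driven Ginzburg-Landau equation about the SRO and replaced the periodic coefficients by their averages. This gave the equilibrium $\phi^4$ equation, with the Floquet exponent of the SRO as mass parameter. The replacement is uncontrolled in the presence of noise. It discards a quadratic term that is much larger than the cubic term it keeps, and that couples to fluctuations of all wavelengths. Later analyses of the bifurcation and its conjugate field [7,8] concern the noise-free equation.

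Rigorous derivations of $\phi^4$ dynamics are known for autonomous systems, including the Ising-Kac model [9] and reaction-diffusion equations [10–12]. Chen and Xu [13] and Hairer and Singh [14] homogenized the three-dimensional $\phi^4$ equation with oscillating coefficients. Reference [14], the closest mathematical work, allows space-time oscillations of the diffusion matrix and the cubic coefficient and finds finite resonance counterterms. It has no large quadratic term. Nonautonomous $\phi^4$ equations near a stable branch are treated in Ref. [15]. To our knowledge, no controlled derivation of the effective Hamiltonian of the DPT has been given.

Here we give one for the model of Ref. [6] with a lattice cutoff,
$$d\psi_x=[\Delta\psi_x+\psi_x-\psi_x^3+h\cos\Omega t]\,dt+\sqrt{2\Gamma}\,dW_x. \tag{1}$$
The sites are $x\in(\mathbb Z/L\mathbb Z)^d$ with $d=2$ or $3$, $\Delta$ is the lattice Laplacian, and the $W_x$ are independent Brownian motions. We show that the Hamiltonian of Ref. [6] becomes exact as $\Gamma\to0$, once its mass is corrected.

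The proof uses the effective force of Kupiainen [16] and Duch [17]. Large fields are controlled by a maximum principle for the coarse-grained field, an idea from Refs. [18,19]. Long times are reached by combining monotonicity with the logarithmic Sobolev inequality of Bauerschmidt and Dagallier [20], in the spirit of Ref. [21]. The additional ingredients are the treatment of the oscillating terms at all orders and the construction of an equilibrium trajectory from the driven one.

Section II states the results. Section III develops the Landau expansion to all orders. Section IV maps the driven system onto the equilibrium one, and Sec. V treats long times and large volumes. Section VI contains a summary.

## II. EFFECTIVE HAMILTONIAN NEAR THE BIFURCATION

Let $T=2\pi/\Omega$. An overbar denotes a period average and $\langle\cdot\rangle$ an expectation. Estimates are uniform for $(h,\Omega)$ in compact subsets of $(0,\infty)^2$, and $\Gamma$ is assumed sufficiently small.

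### A. Expansion about the symmetry-restoring oscillation

For uniform, noise-free solutions of Eq. (1), the map $\psi(0)\mapsto-\psi(T/2)$ is decreasing. There is thus a unique solution with $\psi_*(t+T/2)=-\psi_*(t)$. As in Ref. [6], define
$$\Lambda=1-3\overline{\psi_*^2},\qquad B(t)=\exp\Big[-3\int_0^t\big(\psi_*^2-\overline{\psi_*^2}\big)ds\Big].$$
The substitution $\psi=\psi_*+Bv$ gives exactly
$$dv=[\Delta v+\Lambda v-av^2-bv^3]\,dt+g\sigma\,dW, \tag{2}$$
with $g=\sqrt\Gamma$, $a=3\psi_*B$, $b=B^2$, and $\sigma=\sqrt2/B$. A half-period shift reverses $a$ and preserves $B$, $b$, and $\sigma$. We write $A$ for the zero-mean primitive of $a$.

Put $\sigma_e^2=\overline{\sigma^2}$ and $\tilde\Gamma=\sigma_e^2\Gamma/2$. The equilibrium model is
$$du=[\Delta u+\Lambda_eu-\bar bu^3]\,dt+\sqrt{2\tilde\Gamma}\,d\tilde W. \tag{3}$$
Its stationary law is $P^*\propto e^{-\mathcal H}$, where
$$\tilde\Gamma\mathcal H=\sum_x\Big[-\frac{\Lambda_e}2u_x^2+\frac12|\nabla u_x|^2+\frac{\bar b}4u_x^4\Big]. \tag{4}$$
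We couple the two noises by the time change
$$\sigma_e\tilde W(\tau(t))=\int_0^t\sigma\,dW,\qquad \tau(t)=\int_0^t\sigma^2/\sigma_e^2\,ds.$$
Then $\tilde W$ is a Brownian motion and $\tau(t)-t$ is periodic.

### B. Renormalized mass

The correct mass parameter is
$$\Lambda_e=\Lambda+c_1\Gamma+c_2\Gamma^2. \tag{5}$$
Let $\omega_q=2\sum_i(1-\cos q_i)$, and let $\int_q$ be the normalized integral over the Brillouin zone. With $\Pi_q=(\partial_t+2\omega_q)^{-1}$ acting on periodic functions and $S_q=\Pi_q\sigma^2$,
$$c_1=\int_q\overline{3(\bar b-b)S_q-2aAS_q+4a\,\Pi_q(aS_q)}. \tag{6}$$
For $d=2$ we set $c_2=0$. For $d=3$, $c_2$ is the convergent two-loop expression defined in Eq. (17). Both constants are continuous in $(h,\Omega)$.

The Ginzburg length is $1/\varepsilon$, where $\varepsilon=(\bar b\tilde\Gamma)^{1/(4-d)}$. In the critical region, lengths, times, magnetizations, and fields have sizes $\varepsilon^{-1}$, $\varepsilon^{-2}$, $\varepsilon$, and $\varepsilon^3$. We assume that the parameters lie in the window
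$$\Lambda_e=\begin{cases}\mu\Gamma,&d=2,\\[2pt] 3\bar b\tilde\Gamma\int_q\omega_q^{-1}+\mu\Gamma^2,&d=3,\end{cases}\qquad|\mu|\le\ln^2\Gamma. \tag{7}$$

This window is reached at every $\Omega$. Indeed, $\Lambda=1$ at $h=0$. Multiply the equation for $\psi_*$ by $\cos\Omega t$, average, and use $|\psi_*|\lesssim1+h^{1/3}$. This shows that $\Lambda\to-\infty$ as $h\to\infty$. By continuity, any small $\Lambda_e$ is attained at any given small $\varepsilon$.

### C. Equivalence with the equilibrium model

Fields are extended periodically to $\mathbb Z^d$, and we write $(\psi,f)=\int dt\sum_x\psi f$. For a fixed smooth, compactly supported $f$ on $\mathbb R\times\mathbb R^d$, let
$$f_t(s,x)=\varepsilon^{d+2}f(\varepsilon^2(s-t),\varepsilon x).$$
Thus $(\psi,f_t)$ is the dynamic order parameter, coarse-grained on the Ginzburg scale.

**Theorem 1.** *Fix $\eta>0$ and $J\ge3$. Assume Eq. (7) and $\varepsilon^{-1}\le L\le\Gamma^{-J}$. With probability at least $1-\Gamma^J$, the following holds for all initial data in Eq. (1). On the time interval $[\varepsilon^{-2},\Gamma^{-J}]$ there is a field $\tilde u$, with $|\tilde u|\le1$, that solves Eq. (3) with an additional drift $e_x(t)$ satisfying*
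$$\sup|e|\le\varepsilon^3\Gamma^{1/2-\eta}.$$
*Whenever $f_t$ is supported in that interval,*
$$|(\psi-\bar B\tilde u,f_t)|\le\varepsilon\Gamma^{1/2-\eta}.$$

For the second result, put $L'=\min(L,\lceil\Gamma^{-4}\rceil)$. Let $\gamma\in(0,1]$ be such that, on the torus of side $L'$ and for all probability measures $P$,
$$\operatorname{Ent}(P|P^*)\le\frac{\tilde\Gamma}{2\gamma\varepsilon^2}I(P),\qquad I(P)=\int\Big|\nabla_u\ln\frac{dP}{dP^*}\Big|^2dP. \tag{8}$$

**Theorem 2.** *Fix $\eta>0$, assume Eq. (7), and let $L\ge\varepsilon^{-1}$ be arbitrary. Start $\psi$ from any configuration, and let $u$ be the stationary solution of Eq. (3). For all $t\ge\gamma^{-1}\varepsilon^{-2}\ln^2\Gamma$,*
$$\big\langle\min\{1,\ \varepsilon^{-1}|(\psi-\bar Bu,f_t)|\}\big\rangle\le\gamma^{-1}\Gamma^{1/2-\eta}. \tag{9}$$

In the variable $\Phi(\varepsilon x)=\sqrt{\bar b}\,u_x/\varepsilon$, $P^*$ is the standard $\phi^4_d$ measure with lattice spacing $\varepsilon$ and unit coupling. Let $\mathcal C$ be the Green function of $1-\Delta^\varepsilon$ on the rescaled torus of side $\varepsilon L'$. Fix $\mu_0\in\mathbb R$ and choose
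$$-\Lambda_e/\varepsilon^2=\mu_0-3\mathcal C(0)+6\varepsilon^d\sum_x\mathcal C(x)^3.$$
This choice satisfies Eq. (7).

Theorem 1.1(i) of Ref. [20] states that Eq. (8) then holds with a constant $\gamma>0$ depending only on $\mu_0$ and on an upper bound for the susceptibility $\varepsilon^d\sum_x\langle\Phi_0\Phi_x\rangle$. As recalled there, the susceptibility is bounded for every $\mu_0$ when the rescaled volume is fixed. It is bounded uniformly in the volume in the disordered phase $\mu_0>\mu_c$.

**Corollary.** *The error in Eq. (9) is $O(\Gamma^{1/2-\eta})$ for every $\mu_0$ if $\varepsilon L\ge1$ is fixed, and uniformly in $L\ge\varepsilon^{-1}$ if $\mu_0>\mu_c$.*

In these regimes the driven steady state has the same space-time scaling limits as the stationary equilibrium dynamics. For the continuum limit of the latter in $d=3$, see Ref. [22].

## III. LANDAU EXPANSION TO ALL ORDERS

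In this section we work on $\mathbb R\times\mathbb Z^d$, treat $g$ as a formal variable, and put $\alpha=(4-d)/2$.

### A. Effective forces

Let $\mathcal L=\partial_t-\Delta$, $\xi=\sigma\,dW/dt$, and $\xi_e=\sigma_e\,d\tilde W/dt$. Equations (2) and (3) read $\mathcal Lv=F[v]$ and $\mathcal Lu=E[u]$, with
$$F[\varphi]=g\xi+\Lambda\varphi-a\varphi^2-b\varphi^3,\qquad E[\varphi]=g\xi_e+\Lambda_e\varphi-\bar b\varphi^3.$$
We also need the observable $Q[\varphi]=(B-\bar B)\varphi$.

Write $\Lambda_e=\Lambda_{e,2}g^2+\Lambda_{e,4}g^4$ and $\Lambda=\Lambda_2g^2+\Lambda_4g^4$. According to Eq. (7), $(\Lambda_{e,2},\Lambda_{e,4})$ equals $(\mu,0)$ for $d=2$ and $(\frac32\bar b\sigma_e^2\int_q\omega_q^{-1},\mu)$ for $d=3$. By Eq. (5), $\Lambda_2=\Lambda_{e,2}-c_1$ and $\Lambda_4=\Lambda_{e,4}-c_2$.

Let $G$ be the causal lattice heat kernel. Fix a smooth even cutoff $\chi$ that equals $1$ for $|t|,|x|\le1$ and is supported in $|t|,|x|\le2$. Set
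$$G_{<n}=\chi(4^{-n}t,2^{-n}x)\,G,\qquad G_n=G_{<n+1}-G_{<n},\qquad\rho_n=\delta-\mathcal LG_{<n}.$$
A *cell* at scale $n$ is a box of duration $4^n$ and side $2^n$. The kernels are causal, even in $x$, and supported in boundedly many cells, and $\int\rho_n=1$.

Let $|\varphi|_n$ be the supremum of all derivatives of order at most $r$ formed from $4^n\partial_t$ and $2^n\nabla$. The standard heat-kernel bounds give $|G_n|_n\lesssim2^{-nd}$ and $|\rho_n|_n\lesssim2^{-n(d+2)}$ for $n\ge n_*$. Here $n_*$ depends on $r$, because $G(t,x)$ vanishes at $t=0$ only to order $|x|_1$. Only finitely many orders $r$ will occur, and we choose $n_*$ large enough for all of them.

Fields and forces are measured by
$$\|\varphi\|_n=2^n|\varphi|_n,\qquad\|F\|_n^*=\sup 2^{n(1-d)}|(F,f)|,$$
where $f$ is supported in a cell and $|f|_n\le1$. Norms at neighboring scales are equivalent. For $j\le n$,
$$\|G_n*F\|_n+8^n|\rho_n*F|_n\lesssim\|F\|_n^*,\qquad\|\varphi\|_j\le2^{j-n}\|\varphi\|_n,\qquad\|F\|_n^*\lesssim8^{n-j}\|F\|_j^*. \tag{10}$$

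Following Refs. [16,17], define formal series $F_n[\varphi]=\sum g^kF_n^{k,m}[\varphi]$, with $F_n^{k,m}$ being $m$-linear in $\varphi$, by
$$F_n[\varphi]=F[\varphi+G_{<n}*F_n[\varphi]]. \tag{11}$$
We call $k+m$ the *degree*. The only term of degree at most one in $F$ is $g\xi$, so Eq. (11) has a unique solution, found recursively. Uniqueness gives
$$F_n[\varphi]=F_j[\varphi+(G_{<n}-G_{<j})*F_n[\varphi]],\qquad j\le n. \tag{12}$$
Define $E_n$ in the same way from $E$. Put $Q_n[\varphi]=Q[\varphi+G_{<n}*F_n[\varphi]]$, so that $Q_{n+1}[\varphi]=Q_n[\varphi+G_n*F_{n+1}[\varphi]]$.

Every coefficient $D$ of these series has the following properties.

1. It has range $O(2^n)$: its value in a cell depends only on $\varphi$ and $\tilde W$ in boundedly many neighboring cells.
2. Its mean $\langle D\rangle$ commutes with lattice translations and with $x\mapsto-x$.
3. Its mean commutes with a shift by $T/2$ up to the sign $(-1)^{m+1}$. This follows from the symmetry $(\varphi,\xi)(t)\mapsto-(\varphi,\xi)(t+T/2)$.
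4. Its mean vanishes for odd $k$, since $D$ is then odd in the noise.

For an $m$-linear map $D$, let $\|D\|_n$ be the supremum of its force norm in a given cell, over arguments with $\|\varphi_i\|_n\le1$. Let $c(D)$ be the space-time average of $\langle D[1,\dots,1]\rangle$. It vanishes for even $m$.

### B. Change of scale

**Lemma.** *Let $D$ be $m$-linear, of range $O(2^j)$, and have properties 2 and 3. Suppose that $\|D\|_j$ has $L^p$ norm at most $y$ in every cell, with $p\ge2$. Put $s=2^{n-j}\ge1$. After increasing $r$ by a fixed amount, we have $|c(D)|\lesssim2^{(m-3)j}y$ and, in $L^p$,*
$$\|D-\langle D\rangle\|_n\lesssim s^{\alpha-m}y, \tag{13}$$
$$\|\langle D\rangle-c(D)\varphi^m\|_n\lesssim\begin{cases}s^{1-m}y,&m\text{ odd},\\ s^{-1-m}y,&m\text{ even}.\end{cases} \tag{14}$$

*Proof.* The bound on $c(D)$ follows from $\|1\|_j=2^j$.

Fix deterministic $f,\varphi_1,\dots,\varphi_m$, normalized at scale $n$. Split $f$ by a smooth partition of unity into $O(s^{d+2})$ pieces at scale $j$. By Eq. (10), each piece contributes $O(s^{1-d-m}y)$. This gives the crude bound $\|\langle D\rangle\|_n\lesssim s^{3-m}y$.

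The centered contributions fall into boundedly many families of independent variables. By the Marcinkiewicz-Zygmund inequality their sum is $O(s^{(d+2)/2+1-d-m}y)=O(s^{\alpha-m}y)$. To take the supremum over $f$ and the $\varphi_i$, cut them off smoothly and expand them in Fourier series on a box comparable to the cell. With $d+2$ additional derivatives, the coefficients are summable against the norms of the modes. This proves Eq. (13).

Next let $Y(t')$ be the pairing of $\langle D\rangle$ with these functions, all shifted in time by $t'$. Then $Y(t'+T/2)=(-1)^{m+1}Y(t')$, and each derivative of $Y$ improves the crude bound by $4^{-n}\le s^{-2}$. For even $m$,
$$4Y(0)=Y(0)-2Y(T/2)+Y(T),$$
which gains $s^{-4}$.

For odd $m$, replacing $Y(0)$ by its period average costs $O(s^{1-m}y)$. We may therefore assume that $\langle D\rangle$ commutes with all time translations. Write $f=\int dz\,f\,\vartheta(\cdot-z)$, where $\vartheta$ is an even bump at scale $j$ with integral one. Expand $f$ and each $\varphi_i$ about $z$ to first order in space. The constant terms give $c(D)\int f\varphi_1\cdots\varphi_m$. Terms containing a single gradient vanish by reflection. All other terms, including the variation in time, are smaller than the crude bound by $s^{-2}$. ∎

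### C. Bounds on the coefficients

In this subsection, $\|D\|_n\prec y$ means that for every $p$ the $L^p$ norm is at most $C_p(n+|\mu|)^Cy$, uniformly in the cell and in $n\ge n_*$. The numbers $C$ and $r$ may depend on the degree.

**Proposition.** *Up to any fixed degree,*
$$\begin{aligned}\|F_n^{k,m}\|_n+\|E_n^{k,m}\|_n&\prec2^{\alpha kn},\\ \|F_n^{k,m}-E_n^{k,m}\|_n&\prec2^{\alpha(k-1)n},\\ \|Q_n^{k,m}\|_n&\prec4^n2^{\alpha(k-1)n}.\end{aligned} \tag{15}$$

*Proof.* We use induction on the degree and, within each degree, on increasing $k$. It suffices to bound $E$, $F-E$, and $Q$.

The $(1,0)$ coefficients of $F_n$ and $E_n$ are $\xi$ and $\xi_e$. Their bounds follow from the Itô isometry and the Fourier expansion just used. The difference gains $4^{-n}$, since
$$(\xi-\xi_e,f)=\sigma_e\sum_x\int(f\circ\tau^{-1}-f)\,d\tilde W_x.$$

Every other coefficient at scale $n_*$ is built from the Gaussian fields $G_{<n_*}*\xi$ and $G_{<n_*}*\xi_e$ by pointwise products and integrable, compactly supported kernels. Its norm is thus $\prec1$. We regard it as the first increment $D_{n_*-1}$ of the coefficient.

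For $j\ge n_*$, let $D_j$ be the increment from scale $j$ to $j+1$. By Eq. (12), the increment of $F^{k,m}$ is a finite sum of terms in which some $F_j^{k',m'}$ acts on copies of $\varphi$ and on at least one field $G_j*F_{j+1}^{k'',m''}[\varphi]$. The inner coefficients have lower degree. The outer one has lower degree, or the same degree and smaller $k$. The same holds for $E$, and for $Q$ once $F$ has been bounded.

The orders in $g$ add up to $k$. A telescoped difference $F-E$ contains one difference factor in each term. Hölder's inequality and Eq. (10) therefore give
$$\|D_j\|_j\prec2^{\beta j},$$
with $\beta=\alpha k$, $\alpha(k-1)$, and $2+\alpha(k-1)$ for $E$, $F-E$, and $Q$, respectively.

We now sum the Lemma over $j<n$. Fluctuations occur only for $k\ge1$, and then $\beta\ge\alpha-m$. Means occur only for even $k$. Then $\beta\ge-1-m$ for even $m$, and $\beta\ge1-m$ for odd $m$. Hence the coefficient $Z_n=\sum_{j<n}D_j$ satisfies
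$$\|Z_n-c(Z_n)\varphi^m\|_n\prec2^{\beta n},\qquad|c(D_j)|\prec2^{(\beta+m-3)j}.$$

It remains to show $|c(Z_n)|\prec2^{(\beta+m-3)n}$ for even $k$ and odd $m$. If $\beta+m\ge3$, this follows by summation. Otherwise $c(Z_n)$ converges, and the bound follows by summing the tail, provided that the limit is zero. The cases with $\beta+m<3$ are
$$Q^{0,1},\quad(F-E)^{0,3},\quad(F-E)^{2,1},\quad\text{and, for }d=3,\quad E^{2,1},\quad(F-E)^{4,1}.$$
These five limits are evaluated next. ∎

### D. The mass shift

The constant $c(Q_n^{0,1})=\overline{B-\bar B}$ is zero. For $d=3$,
$$c(E_n^{2,1})=\Lambda_{e,2}-3\bar b\sigma_e^2\int G_{<n}^2\ \longrightarrow\ \Lambda_{e,2}-\tfrac32\bar b\sigma_e^2\int_q\omega_q^{-1}=0.$$

With $X=G_{<n}*\xi$ and $\varphi_1=\varphi+gX$, the part of $F_n$ of degree three is
$$g^2\Lambda_2\varphi_1-b\varphi_1^3+2a\varphi_1\,G_{<n}*(a\varphi_1^2).$$
Since $G_{<n}*a=A-\rho_n*A\to A$, we find
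$$c(F_n^{0,3}-E_n^{0,3})\to2\overline{aA}=0.$$

Put $S=\langle X^2\rangle$. Its period average equals the equilibrium variance, so
$$c(F_n^{2,1}-E_n^{2,1})=\Lambda_2-\Lambda_{e,2}+\overline{3(\bar b-b)S+2a\,G_{<n}*(aS)+4a\langle X\,G_{<n}*(aX)\rangle}. \tag{16}$$
To take the limit, use the Fourier transform $\hat G_{<n}=(1-\hat\rho_n)/(i\nu+\omega_q)$, where $|\hat\rho_n|\lesssim\min(1,4^{-n}/|\nu|)$. The function $|i\nu+\omega_q|^{-1}$ is locally integrable in $(\nu,q)$, and $\int G_{<n}^2\lesssim n$.

Because $aS$ changes sign under a half-period shift, the second term under the bar averages to $-2\overline{aAS}+O(n4^{-n})$. Thus the first two terms involve only the nonzero harmonics of $S$. These converge to those of $\int_qS_q$ by dominated convergence.

In the third term, the harmonics $\ell$ (odd) of $a$ and $\ell'$ (even) of $\sigma^2$ produce the integral
$$\int_q\int\frac{d\nu}{2\pi}\,\hat G_{<n}(\nu+(\ell+\ell')\Omega)\,\hat G_{<n}(\nu+\ell'\Omega)\,\hat G_{<n}(\nu)^*.$$
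For $\ell'\ne0$ the three singularities are distinct, and dominated convergence applies. For $\ell'=0$ the weight is $\sigma_e^2|a_\ell|^2$, so only the real part of the first factor contributes. For $|\nu|\le\Omega/2$ this real part equals $\omega_q/[(\nu+\ell\Omega)^2+\omega_q^2]+O(4^{-n})$. Its first term makes the singularity integrable, and the error contributes $O(n4^{-n})$. All these bounds are uniform in the harmonics, whose coefficients are summable.

Integration over $\nu$ now gives $4\int_q\overline{a\Pi_q(aS_q)}$ for the third term. Equation (16) therefore tends to $\Lambda_2-\Lambda_{e,2}+c_1=0$.

Finally let $d=3$. The parameters $\Lambda_4$ and $\Lambda_{e,4}$ do not occur in earlier coefficients. They enter the $(4,1)$ coefficients only through $\Lambda_4\varphi$ and $\Lambda_{e,4}\varphi$. We may thus define
$$c_2=\lim_{n\to\infty}c(F_n^{4,1}-E_n^{4,1})\Big|_{\Lambda_4=\Lambda_{e,4}=0}. \tag{17}$$
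The limit exists because the increments are $\prec2^{-n/2}$, a bound that uses only earlier coefficients. The convergence is locally uniform in $(h,\Omega)$, and the limit does not depend on $\mu$ or $n_*$. With $\Lambda_{e,4}=\Lambda_4+c_2$, the last of the five limits vanishes. This completes the proof of the Proposition.

The shift is not identically zero. Let $\Omega\to\infty$ with $h/\Omega$ bounded. Then $\psi_*=(h/\Omega)\sin\Omega t+O(\Omega^{-1})$ and $B=1+O(\Omega^{-1})$. The oscillating part of $S_q$ is $O(\Omega^{-2})$, and Eq. (6) gives
$$c_1=4\sigma_e^2\int_q\sum_\ell\frac{|a_\ell|^2}{\ell^2\Omega^2+4\omega_q^2}+O(\Omega^{-3})=\frac{36h^2}{\Omega^4}+O(\Omega^{-3}).$$
On the bifurcation line $\Lambda=0$ we have $h^2/\Omega^2\to2/3$, so $c_1\sim24/\Omega^2$.

## IV. MAPPING ONTO THE EQUILIBRIUM MODEL

We now prove Theorem 1. Set
$$\kappa=\min(\eta/30,1/100),\qquad\theta=\Gamma^\kappa,\qquad K=\lceil20/\kappa\rceil.$$
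Let $N$ be the largest integer with $g2^{\alpha N}\le\theta^4$. Then $2^N\asymp\theta^{4/\alpha}/\varepsilon\ll L$, so the local estimates of Sec. III apply on the torus.

Denote the truncations at degree $K$ by $\mathsf F_n$, $\mathsf E_n$, and $\mathsf Q_n$. From now on, $\prec$ denotes a bound up to a factor $\Gamma^{-\eta'}$, with $\eta'>0$ as small as we wish.

There are only polynomially many cells with $n\le N$ and $0\le t\le2\Gamma^{-J}$. By Markov's inequality with a high moment, Eq. (15) holds in all of them outside an event of probability $\Gamma^J/2$. The same applies to the pointwise bounds at scale $n_*$. On the remaining event, for $\|\varphi\|_n\prec\theta$, a term of degree $i$ in $F_n$ or $E_n$ has force norm $\prec\theta^i$. Moreover,
$$\|\mathsf F_n[\varphi]-\mathsf E_n[\varphi]\|_n^*+4^{-n}\|\mathsf Q_n[\varphi]\|_n^*\prec\theta\,2^{-\alpha n}, \tag{18}$$
and $\mathsf F_n$ has Lipschitz constant $\prec\theta$ on such fields.

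All norms below refer to a time interval that is shortened by $O(4^n\theta^{-2})$ at step $n$. The total loss, including that in Sec. IV A, is $o(\varepsilon^{-2})$.

### A. Approach to the symmetry-restoring oscillation

Let $dU=-U\,dt+g\sigma\,dW$ with $U(0)=0$. Outside a further event of probability $\Gamma^J/2$, Gaussian tail bounds give $|U|\le\Gamma^{3/7}$ on the whole interval. Since also $|\Lambda|\le\Gamma^{3/7}$, the maximum $M(t)=\max_x(v-U)$ satisfies, almost everywhere,
$$\dot M\le-aM^2-bM^3+C\Gamma^{3/7}(1+M^2).$$
Put $M_0=C'\Gamma^{1/7}$ with $C'$ large. As long as $M\ge M_0$,
$$\frac d{dt}\Big(\frac1M-A\Big)\ge\frac b2M_0.$$
Thus $M$ reaches $M_0$ within a time $O(M_0^{-2})$, whatever its initial value. Afterwards, any excursion above $M_0$ obeys $1/M\ge1/M_0-2\sup|A|$. The same argument applies to $-v$, so
$$|v|\lesssim\Gamma^{1/7}\qquad\text{for }t\ge C\Gamma^{-2/7}. \tag{19}$$

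### B. Control of the remainder

Define the coarse-grained field and the remainder by
$$v_n=\rho_n*v=v-G_{<n}*F[v],\qquad R_n=F[v]-\mathsf F_n[v_n].$$
We prove by induction that, for $n_*\le n\le N$,
$$\sup|v_n|\le2^{-n}\theta,\qquad\|v_n\|_n\le C_0\theta, \tag{20}$$
$$\|R_n\|_n^*\le8^n\theta^K. \tag{21}$$
The constant $C_0$ depends only on the kernels and on $r$. Note that $8^N\theta^K\lesssim\Gamma^{17}$.

*The field.* For $2^n\le2\Gamma^{-1/8}$, Eq. (20) follows from Eq. (19). Suppose now that $2^n\ge\Gamma^{-1/8}$ and that Eqs. (20) and (21) hold at scale $n$. Then $2^{-\alpha n}\le\theta^4$. Apart from $-\bar bv_n^3$, all terms of $\mathsf E_n[v_n]$ are $\prec\theta^4$. Hence Eq. (18) gives
$$\|F[v]+\bar bv_n^3\|_n^*\le\theta^{7/2}.$$

Put $V=2^nv_n$, and measure times and lengths in units of $4^n$ and $2^n$. The identity $\mathcal Lv_n=\rho_n*F[v]$ becomes
$$\mathcal LV=-\bar b\,\rho_n*V^3+O(\theta^{7/2})=O(\theta^3).$$
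Apply Duhamel's formula over a time $\theta^{-1}$. The source contributes $O(\theta^2)$, and the freely evolved part varies by $O(\theta^{3/2})$ across a cell. Therefore $\rho_n*V^3=V^3+O(\theta^{7/2})$, and
$$\mathcal LV=-\bar bV^3+O(\theta^{7/2}).$$
By the maximum principle, $|V|\le\theta/4$ after a time $O(\theta^{-2})$.

Since $\|F[v]\|_n^*\lesssim\theta^3$, the two bounds (20) at scale $n+1$ follow from the identities
$$v_{n+1}=v_n-G_n*F[v],\qquad v_{n+1}=\rho_{n+1}*v_n+G_{<n}*\rho_{n+1}*F[v],$$
together with Eq. (10) and $\|G_{<n}\|_{L^1}\lesssim4^n$.

*The remainder.* Put $w=v_{n+1}+G_n*\mathsf F_{n+1}[v_{n+1}]$, so that $v_n=w+G_n*R_{n+1}$. By Eq. (12), the difference $\mathsf F_n[w]-\mathsf F_{n+1}[v_{n+1}]$ consists of finitely many terms of degree greater than $K$. Thus
$$R_{n+1}-R_n=\mathsf F_n[w+G_n*R_{n+1}]-\mathsf F_n[w]+R',\qquad\|R'\|_n^*\le\theta^{K+1/2}. \tag{22}$$
The first difference on the right has norm at most $\theta^{1/2}\|R_{n+1}\|_n^*$, with the latter norm taken over an interval longer by $O(4^n)$. Start from the crude bound $\|R_{n+1}\|_n^*\le1$ and iterate $2K+2$ times. This gives $\|R_{n+1}\|_n^*\lesssim8^n\theta^K$, and then
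$$\|R_{n+1}-R_n\|_n^*\lesssim8^n\theta^{K+1/2}.$$

The same argument in the supremum norm, with $F$ and $G_{<n_*}$ in place of $\mathsf F_n$ and $G_n$, gives $|R_{n_*}|\lesssim\theta^{K+1/2}$. Summing the increments with Eq. (10), we obtain
$$\|R_{n+1}\|_{n+1}^*\lesssim N8^{n+1}\theta^{K+1/2}.$$
This proves Eq. (21) and closes the induction.

The same substitution $v_n=w+G_n*R_{n+1}$ shows that $\mathsf Q_n[v_n]-\mathsf Q_{n+1}[v_{n+1}]$ has norm $\prec32^n\theta^K$. Initially, $Q[v]-\mathsf Q_{n_*}[v_{n_*}]=Q[G_{<n_*}*R_{n_*}]$. After summation, $\|Q[v]-\mathsf Q_N[v_N]\|_N^*\le\Gamma^{10}$. Together with Eq. (18), this yields
$$\|F[v]-\mathsf E_N[v_N]\|_N^*+4^{-N}\|Q[v]\|_N^*\le2^{-\alpha N}. \tag{23}$$

### C. Construction of the equilibrium trajectory

We keep the coarse-grained driven field and add to it the short-scale structure of the equilibrium model:
$$\tilde u=v_N+G_{<N}*\mathsf E_N[v_N]. \tag{24}$$
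Applying $\mathcal L$ gives $\mathcal L\tilde u=E[\tilde u]+e$, where
$$e=\rho_N*\big(F[v]-\mathsf E_N[v_N]\big)+\big(\mathsf E_N[v_N]-E[\tilde u]\big). \tag{25}$$
By Eq. (23), the first term is $O(2^{-(3+\alpha)N})=O(\varepsilon^3g\theta^{-28})$.

For the second term, consider the formal series $\varphi_n=v_N+(G_{<N}-G_{<n})*E_N[v_N]$, in which $v_N$ has degree one. Equation (12) gives
$$\varphi_n=v_N+\sum_{j=n}^{N-1}G_j*E_j[\varphi_j].$$
The part of degree $i$ in the sum involves only parts of the $\varphi_j$ of lower degree. Induction on $i$, using Eq. (10), gives $\|\varphi_n^{(i)}\|_n\prec\theta^i$ for all $n_*\le n\le N$ and $i\le K$.

Adding the last piece, $G_{<n_*}*E_{n_*}[\varphi_{n_*}]$, shows that the part of $\tilde u$ of degree $i$ is pointwise $\prec\theta^i$. In particular $|\tilde u|\le1$. By the defining equation of $E_N$, the second term of Eq. (25) contains only products of total degree greater than $K$. It is therefore $\prec\theta^{K+1}\le\Gamma^{20}$. This proves the bound on $e$.

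Finally,
$$\psi-\bar B\tilde u=\psi_*+Q[v]+\bar B\,G_{<N}*\big(F[v]-\mathsf E_N[v_N]\big).$$
Integration by parts gives $(\psi_*,f_t)=O(\varepsilon^2)$. Splitting $f_t$ into cells gives $|(D,f_t)|\lesssim8^{-N}\|D\|_N^*$ for any force $D$. Moving $G_{<N}$ onto $f_t$ costs a factor $O(4^N)$. By Eq. (23), the last two terms thus contribute $O(2^{-(1+\alpha)N})=O(\varepsilon g\theta^{-12})$. Since $\varepsilon\lesssim g$, Theorem 1 follows. ∎

## V. STEADY STATE AND LARGE SYSTEMS

We now prove Theorem 2. We may assume $\gamma\ge\Gamma^{1/2}$, since otherwise Eq. (9) is trivial. Itô's formula, with $2\psi\Delta\psi\le\Delta\psi^2$, shows that $m_2=\max_x\langle\psi_x^2\rangle$ obeys $\dot m_2\le C-m_2^2$. Thus $m_2\le C$ after unit time. Likewise $\langle u_x^2\rangle\le C$.

First let $L=L'$. Choose a multiple $s$ of $T$ within $T$ of $t-\frac34\gamma^{-1}\varepsilon^{-2}\ln^2\Gamma$. Apply Theorem 1 with time origin $s$, with $J=5$, and with $\eta/2$ in place of $\eta$. Put $t_0=s+\varepsilon^{-2}$ and $\delta=\varepsilon^3\Gamma^{(1-\eta)/2}$.

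Let $u^\pm$ solve Eq. (3) with the additional constant drift $\pm\delta$, starting from $u(t_0)\pm\Gamma^{-10}$. By Chebyshev's inequality, $\max_x|u_x(t_0)|\le\Gamma^{-10}/2$ with probability $1-O(\Gamma)$. The noise is additive, so the comparison principle holds path by path. With probability $1-O(\Gamma)$ we therefore have
$$u^-\le\tilde u\le u^+,\qquad u^-\le u\le u^+. \tag{26}$$

Let $\mathcal S$ be the entropy of the law of $u^+$ relative to $P^*$. Initially,
$$\mathcal S(t_0)=\langle\mathcal H(u+\Gamma^{-10})-\mathcal H(u)\rangle\lesssim L^d\Gamma^{-41}.$$
The Fokker-Planck equation, the Cauchy-Schwarz inequality, and Eq. (8) give
$$\dot{\mathcal S}\le-\tilde\Gamma I+\delta\sqrt{L^dI}\le-\gamma\varepsilon^2\mathcal S+\frac{\delta^2L^d}{2\tilde\Gamma}.$$
By Herbst's argument, Eq. (8) also implies
$$\ln\big\langle e^{z\sum_xu_x}\big\rangle\le\frac{z^2L^d\tilde\Gamma}{2\gamma\varepsilon^2}.$$
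The entropy inequality and translation invariance then yield
$$\langle u_x^+\rangle\le\Big(\frac{2\tilde\Gamma\mathcal S}{\gamma\varepsilon^2L^d}\Big)^{1/2}\le\frac\delta{\gamma\varepsilon^2}+\Gamma^{10}$$
at all times later than $t_0+\frac12\gamma^{-1}\varepsilon^{-2}\ln^2\Gamma$. These times include the support of $f_t$. The same bound holds for $-\langle u_x^-\rangle$, so
$$\langle(u^+-u^-,|f_t|)\rangle\lesssim\gamma^{-1}\varepsilon\Gamma^{(1-\eta)/2}.$$
Combining this with Eq. (26) and Theorem 1 proves Eq. (9) for $L=L'$.

Now let $L>L'$. Take a box of side $L'$ centered at the origin and close it into a torus, keeping the same Brownian motions. On this torus, start a driven solution $\psi'$ from $\psi(s)$ and an equilibrium solution $u'$ from $u(t_0)$.

The second-moment bound places $u'$ between the fields $u^\pm$ of the small torus with probability $1-O(\Gamma)$. The preceding estimate therefore holds for the pair $\psi',u'$.

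Inside the box, both $y=|\psi-\psi'|$ and $y=|u-u'|$ satisfy $\mathcal Ly\le y$. They vanish initially and have bounded expectations on the boundary. The elapsed time is at most $\Gamma^{-3}$, while the support of $f_t$ lies at least $\Gamma^{-4}/4$ from the boundary. The Feynman-Kac formula and the Poisson tail for the number of jumps give, on this support,
$$\langle y\rangle\lesssim e^{\Gamma^{-3}}(C\Gamma)^{\Gamma^{-4}/4}.$$
This is smaller than any power of $\Gamma$, and Theorem 2 follows. ∎

## VI. SUMMARY AND CONCLUSION

We have proved that the driven Ginzburg-Landau model near its DPT is governed at weak noise by the equilibrium Hamiltonian (4), in two and three dimensions. The equivalence covers fluctuations in both space and time, holds for arbitrary initial states, and comes with an explicit error.

The averaged coupling $\bar b$ and noise strength $\tilde\Gamma$ of Ref. [6] are correct, but the Floquet exponent must be replaced by $\Lambda+c_1\Gamma+c_2\Gamma^2$. Where $c_1\ne0$, as at high frequency, the correction is comparable to the width $\varepsilon^2$ of the critical region in two dimensions. In three dimensions it exceeds that width by a factor of order $1/\Gamma$.

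The results concern the limit $\Gamma\to0$. They do not determine the critical exponents at fixed noise strength. In the ordered phase, they control the steady state in fixed rescaled volumes and do not establish long-range order in the infinite system. Theorem 1 applies in that phase to systems of any polynomial size, where it reduces the driven dynamics to the equilibrium dynamics in a small, nonuniform field.
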